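\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{tm}{Theorem}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{prop}[tm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}
\newtheorem{ex}[tm]{Example}
\newtheorem{rem}[tm]{Remark}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\let\le\leqslant
\let\ge\geqslant
\def\lpo{L^p(G,\omega)}
\def\bSigma{\mathbf{\Sigma}}
\def\cB{\overline{B}}

\begin{document}

\title[A pointwise criterion for density of translates]{A pointwise criterion for density of translates\\ in weighted $L^p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47A16; 43A15; 22D05; 03E15}
\keywords{locally compact groups; weighted spaces; hypercyclicity; FC-groups; analytic sets}

\begin{abstract}
Let $S$ be a subset of a non-compact second countable locally compact group $G$. For which weights $\omega$ does $\lpo$ contain a function whose left translates by $S$ are dense? Abakumov and Kuznetsova answered this by a condition on double series of local $L^p$ norms. We replace it by a pointwise condition, which does not involve $p$ and is valid for every positive measurable weight, even if the translations are unbounded. Among Lie groups (discrete ones included) and compactly generated groups, we then find all those on which, for bounded translations, the criterion always reduces to the condition of Salas. A finitely generated group has this property if and only if it is virtually abelian. On all the other groups of these two classes the problem is complete analytic, so that no Borel criterion exists.
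\end{abstract}

\maketitle

\section{Introduction}

Let $G$ belong to the class $\bSigma$ of non-compact second countable locally compact groups. We write $e$ for its identity and $\mu$ for a left Haar measure. By a \emph{weight} we mean any measurable function $\omega:G\to(0,\infty)$. For $1\le p<\infty$, put $\lpo=\{f: f\omega\in L^p(G)\}$, and for $s\in G$ put
$$
(T_sf)(t)=f(s^{-1}t),\qquad t\in G.
$$

Given $S\subset G$ and $\Gamma\subset\C\setminus\{0\}$, call $f\in\lpo$ \emph{$(\Gamma,S)$-dense} if those functions $\lambda T_sf$, $\lambda\in\Gamma$, $s\in S$, which belong to $\lpo$ form a dense subset of it. When $\Gamma=\{1\}$ we speak of \emph{$S$-dense} vectors. The problem is to decide from $\omega$ whether such vectors exist. The weight is \emph{$S$-admissible} if $T_s$ is bounded on $\lpo$ for each $s\in S$. In the works quoted below the weight is both admissible and locally $p$-integrable, and then only groups in $\bSigma$ can carry $S$-dense vectors \cite{AK}.

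The problem belongs to the theory of universal families, surveyed in \cite{Grosse}. It was solved by H.~Salas \cite{Salas} for $G=\Z$, $S=\Z_+$, by W.~Desch, W.~Schappacher and G.~Webb \cite{DSW} for $G=\R$, $S=\R_+$, and by Ch.-Ch.~Chen \cite{Chen} for the powers of one translation. Their answers are instances of what we call the \emph{Salas condition}: there are $s_n\in S$ and $\lambda_n\in\Gamma$ such that
\begin{equation}\label{salas}\tag{S}
|\lambda_n|\,\omega(s_nt)\to0\quad\text{and}\quad|\lambda_n|^{-1}\omega(s_n^{-1}t)\to0\quad\text{for almost every }t\in G.
\end{equation}

E.~Abakumov and Yu.~Kuznetsova \cite{AK} treated arbitrary $S$. Their main theorem says that an $S$-dense vector exists if and only if, for each increasing sequence of compact sets $F_n$ and all $\delta_n>0$, one can find $s_n\in S$ and compact $K_n\subset F_n$ with $\mu(F_n\setminus K_n)<\delta_n$, the sets $s_n^{-1}F_n$ pairwise disjoint, and
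$$
\sum_{n,k\ge0,\ n\ne k}\ \int_{s_ns_k^{-1}K_k}\omega^p\,d\mu<\infty\qquad(s_0=e,\ K_0=\emptyset).
$$
They reduced this to \eqref{salas} when the elements of $S$ commute, and when all left and right translations are bounded. They also gave an example on a free group to show that a condition of Salas type need not be necessary. A.~Abbar and Yu.~Kuznetsova \cite{AbK} extended the series criterion and the commutative case to arbitrary $\Gamma$, and described the series condition as not simplifiable in general.

Our first result, Theorem \ref{criterion}, is a criterion with no series, no disjointness requirement and no hypothesis on the weight. It shows that the existence of $(\Gamma,S)$-dense vectors never depends on $p$. For admissible weights and $\Gamma=\{1\}$ it reads as follows.

\smallskip
{\bf Corollary \ref{admissible}} (case $\Gamma=\{1\}$){\bf.} {\it Let $\omega$ be $S$-admissible. Then $\lpo$ has an $S$-dense vector if and only if there are $s_n\in S$ such that almost every $t\in G$ satisfies $\omega(s_n^{-1}t)\to0$ and lies in $s_kA$ for all large $k$, where $A=\{u:\omega(s_nu)\to0\}$.}
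\smallskip

The Salas condition is the case when $A$ has full measure. Our second result tells when one can simplify further. Recall that an \emph{FC-group} is a group whose conjugacy classes are finite, and that a group has a property \emph{virtually} if some subgroup of finite index has it.

\smallskip
{\bf Theorem \ref{dichotomy}} (abridged){\bf.} {\it Let $G\in\bSigma$ be a Lie group, possibly discrete, or a compactly generated group. Condition \eqref{salas} characterizes the existence of dense vectors for all $S$ and all $S$-admissible weights if and only if
\begin{itemize}
\item[(a)] some subgroup of finite index in $G$ has a relatively compact commutator subgroup, or
\item[(b)] $G$ has a compact open normal subgroup $N$ such that $G/N$ is a torsion group and is virtually an FC-group.
\end{itemize}
Otherwise there are a countable set $S_0$ and a bounded $S_0$-admissible weight for which the sets $S\subset S_0$ admitting an $S$-dense vector form a complete analytic, hence non-Borel, subset of $\{0,1\}^{S_0}$.}
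\smallskip

In the latter case no criterion can be built, as \eqref{salas} can, by countably many logical operations from statements about finitely many elements of $S$. So the quantifier over infinite sequences in Theorem \ref{criterion} cannot be removed. Theorem \ref{all-bounded} gives the corresponding dichotomy for discrete groups when all left translations are bounded. The sufficiency of (a) or (b) is proved for every $G\in\bSigma$. Their necessity remains open for the groups described in Remark \ref{left-open}.

\section{Notations and lemmas on the group}

For every measurable $f$ we write $\|f\|=\|f\omega\|_p\in[0,\infty]$, so that
\begin{equation}\label{norm}
\|T_sf\|^p=\int_G|f(t)|^p\,\omega(st)^p\,dt.
\end{equation}
The operator $T_s$ is bounded exactly when $\omega(st)\le C\omega(t)$ almost everywhere for some $C$. The indicator of a set $E$ is $I_E$. From now on $(F_n)_{n\ge1}$ is a fixed increasing sequence of compact symmetric neighbourhoods of $e$ whose interiors cover $G$. We write $g_n\to\infty$ if $g_n$ eventually leaves every compact set.

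A sequence converging locally in measure has a subsequence converging almost everywhere. Hence \eqref{salas} holds if and only if for every $m$ there are $s\in S$, $\lambda\in\Gamma$ with
\begin{equation}\label{salas-measure}
\mu\big\{t\in F_m:\ |\lambda|\,\omega(st)+|\lambda|^{-1}\omega(s^{-1}t)\ge1/m\big\}<1/m.
\end{equation}
By regularity of $\mu$, this is equivalent to the form used in \cite{AK,AbK}.

The rest of this section is not needed for the density criterion. Let $B=B(G)$ be the normal subgroup of the elements of $G$ with relatively compact conjugacy class. We use three known facts.
\begin{itemize}
\item[(F1)] If $G$ is compactly generated, then $B$ is closed \cite[Theorem 2.8]{Cornulier}. For every $G$, the identity component of $\cB$ lies in $B$ \cite[Proposition 2.4]{Cornulier}; so $B$ is closed in a Lie group as well.
\item[(F2)] Let $H$ be locally compact with $B(H)=H$. Then $H$ has a compact normal subgroup $N$ with $H/N\cong\R^d\times D$, where $D$ is a discrete FC-group \cite[Theorem 2.2]{Liukkonen}. If $H$ is also compactly generated, it has a compact characteristic subgroup $W$ with $H/W\cong\R^d\times\Z^m$ \cite[Theorem 3.20]{GM}.
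\item[(F3)] In an FC-group, the elements of finite order form a subgroup which contains all commutators. A finitely generated torsion FC-group is finite. See \cite[\S14.5]{Robinson}.
\end{itemize}

Say that a sequence $(t_m)$ \emph{disperses} a set $E\subset G$ if $t_m^{-1}gt_m\to\infty$ for each $g\in E$. The next two lemmas play the role which B.~H.~Neumann's covering lemma \cite{Neumann} has in discrete groups.

\begin{lm}\label{minimal}
Let $E_0\subset E\subset G$ be finite sets, and suppose that $E_0$ is empty or can be dispersed. There is a sequence $(t_m)$ which disperses $E_0$ and is such that, for each $g\in E$, the sequence $t_m^{-1}gt_m$ tends to $\infty$ or to a point of $B$. If $G/\cB$ is not compact, we may require in addition that $t_m\cB\to\infty$ in $G/\cB$.
\end{lm}

\begin{proof}
Denote one-point compactifications by a star. Let $G$ act on the right on the compact metrizable space $(G^*)^E\times(G/\cB)^*$, by conjugation on the factors $G^*$ and by translation on the last factor. The last factor is omitted if $G/\cB$ is compact.

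The orbit closure of $z=((g)_{g\in E},\cB)$ contains a point whose $E_0$-coordinates equal $\infty$. The orbit closure of that point contains a minimal closed invariant set $M$, on which these coordinates still equal $\infty$. The projections of $M$ to the factors are minimal. A minimal subset of $G^*$ is either $\{\infty\}$ or a compact invariant subset of $G$, and in the second case it lies in $B$. The only minimal subset of $(G/\cB)^*$ is $\{\infty\}$. It remains to choose $t_m$ so that $z\cdot t_m$ converges to a point of $M$.
\end{proof}

In particular, a finite set can be dispersed if the closures of the conjugacy classes of its elements do not meet $B$.

\begin{lm}\label{differences}
If $B$ has infinite index, then for every $r\ge1$ there are $a_0,\dots,a_r\in G$ such that $\{a_i^{-1}a_j:i\ne j\}$ can be dispersed.
\end{lm}

\begin{proof}
If $B$ is open, then $G\setminus B$ is closed and invariant, and it suffices to take the $a_i$ in distinct cosets of $B$. So we assume that no such $a_i$ exist and show that $B$ is open. By the assumption, the closed sets
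$$
\Omega_n=\{a\in F_1^{r+1}:\ \text{for each $t\in G$ there are $i\ne j$ with }a_i^{-1}a_j\in tF_nt^{-1}\}
$$
cover the Cartesian power $F_1^{r+1}$. Fix $n$ for which $\Omega_n$ has positive measure. By Fubini's theorem this measure is at most $r(r+1)\mu(F_1)^r\mu(F_1F_1\cap tF_nt^{-1})$ for every $t$. Therefore
$$
\delta=\inf_{t\in G}\mu(F_1F_1\cap tF_nt^{-1})>0.
$$
It follows that the modular function is bounded, hence trivial, and so conjugation acts unitarily on $L^2(G)$.

Let $\xi$ be the element of least norm in the closed convex hull of the functions $I_{tF_nt^{-1}}$, $t\in G$. It is conjugation invariant, and $\int_{F_1F_1}\xi\ge\delta$, so $\xi\ne0$. As in \cite{Mosak}, consider $g\mapsto\langle T_g\xi,\xi\rangle$. This function is continuous, conjugation invariant, positive at $e$, and vanishes at infinity. The set where it exceeds $\|\xi\|_2^2/2$ is thus a neighbourhood of $e$ contained in $B$.
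\end{proof}

\begin{lm}\label{pigeon}
Let $(t_m)$ disperse $\{a_i^{-1}a_j:0\le i\ne j\le r\}$. Let $Q\subset G$ have at most $r$ elements, and let $K$ be compact. For every large $m$, one of the elements $s=a_it_m$ satisfies $s^{-1}Qs^{-1}\cap K=\emptyset$.
\end{lm}

\begin{proof}
If all $r+1$ elements fail for some $t=t_m$, there are $q\in Q$ and $i\ne j$ such that $x_i=(a_it)^{-1}q(a_it)^{-1}$ and $x_j=(a_jt)^{-1}q(a_jt)^{-1}$ lie in $K$. Then
$$
t^{-1}a_i^{-1}a_jt=x_ia_i(x_ja_j)^{-1}\in Ka_ia_j^{-1}K^{-1},
$$
which is impossible for large $m$.
\end{proof}

\section{Pointwise density criterion}

\begin{tm}\label{criterion}
Let $G\in\bSigma$, $S\subset G$, $\Gamma\subset\C\setminus\{0\}$, $1\le p<\infty$, and let $\omega$ be any weight. The space $\lpo$ has a $(\Gamma,S)$-dense vector if and only if there are $s_n\in S$, $\lambda_n\in\Gamma$ $(n\ge1)$ such that, with $s_0=e$, almost every $t\in G$ satisfies
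\begin{align}
\lim_{k\to\infty}|\lambda_k|^{-1}\omega(s_ns_k^{-1}t)&=0\quad\text{for every }n\ge0,\label{first}\\
\lim_{n\to\infty}|\lambda_n|\,\omega(s_ns_k^{-1}t)&=0\quad\text{for every }k\ge k(t),\label{second}
\end{align}
where $k(t)$ is an integer depending on $t$. In particular, the existence of such a vector does not depend on $p$.
\end{tm}

Note that \eqref{first} and \eqref{second} are inherited by subsequences.

\begin{proof}
\emph{Necessity.} Let $f$ be $(\Gamma,S)$-dense. We first find a nowhere vanishing $g\in\lpo$ which is not of the form $\lambda T_sf$ with $\lambda\in\C$, $s\in G$. Take a strictly positive $g_1\in\lpo$, and let $g_2$ equal $g_1$ on $F_1$ and $-g_1$ elsewhere. If both had this form, $g_2$ would be a multiple of a translate of $g_1$, and so would have constant argument almost everywhere. Hence one of them can serve as $g$.

Choose $\lambda_n\in\Gamma$, $s_n\in S$ so that $\lambda_nT_{s_n}f\to g$ in $\lpo$ and almost everywhere. We claim that $s_n\to\infty$. Otherwise $s_n\to s$ along a subsequence. Translation is continuous for local convergence in measure, so $T_{s_n}f\to T_sf$ almost everywhere along a further subsequence. Since $f\ne0$, evaluation at a suitable point shows that $\lambda_n$ then converges to some $\lambda$. This gives $g=\lambda T_sf$, a contradiction.

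Let $F$ be compact. The sets $s_nF$ eventually miss any given compact set, so
$$
\Big(\int_F|\lambda_nf(u)\,\omega(s_nu)|^p\,du\Big)^{1/p}=\|I_{s_nF}\,\lambda_nT_{s_n}f\|\le\|\lambda_nT_{s_n}f-g\|+\|I_{s_nF}\,g\|\to0.
$$
For fixed $n\ge0$ we have $T_{s_n}f\in\lpo$, and in the same way
$$
\int_F|f(s_k^{-1}t)\,\omega(s_ns_k^{-1}t)|^p\,dt=\|I_{s_ns_k^{-1}F}\,T_{s_n}f\|^p\to0,\qquad k\to\infty.
$$
By a diagonal argument we pass to a subsequence along which all these integrands tend to zero almost everywhere on $G$.

For almost every $t$ we also have $\lambda_kf(s_k^{-1}t)\to g(t)\ne0$. Dividing the second integrand by $|\lambda_kf(s_k^{-1}t)|^p$ gives \eqref{first}. Moreover $f(s_k^{-1}t)\ne0$ for large $k$, so the first integrand, taken at $u=s_k^{-1}t$, gives \eqref{second}.

\emph{Sufficiency.} As in \cite{AK} and in the usual hypercyclicity criterion, the vector will be a sum of translated pieces of a dense sequence. Put $\lambda_0=1$ and
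\begin{equation}\label{A}
A=\{u\in G:\ |\lambda_n|\,\omega(s_nu)\to0\}.
\end{equation}
Condition \eqref{second} says that almost every $t$ lies in $s_kA$ for all large $k$. Let $(h_j)_{j\ge1}$ be a dense sequence in $\lpo$ of bounded compactly supported functions. We construct $0=n_0<n_1<\cdots$ and functions $f_j$, $j\ge1$, such that, with $U_n=\lambda_nT_{s_n}$,
\begin{itemize}
\item[(i)] $\|U_nf_j\|\to0$ as $n\to\infty$;
\item[(ii)] $\|U_{n_i}f_j\|\le2^{-j}$ for $0\le i<j$;
\item[(iii)] $\|U_{n_j}f_j-h_j\|\le2^{-j}$ and $\|U_{n_j}(f_1+\dots+f_{j-1})\|\le2^{-j}$.
\end{itemize}

Suppose the steps before $j$ are done. Take $\e>0$ with $\e\|h_j\|_p\le2^{-j}$, and let $\nu$ be the finite measure $|h_j\omega|^p\,d\mu$. Set
$$
E_k=\{t\in s_kA:\ |\lambda_{n_i}/\lambda_k|\,\omega(s_{n_i}s_k^{-1}t)\le\e\ \text{ for }0\le i<j\}.
$$
By \eqref{first} and \eqref{second}, $\nu(G\setminus E_k)\to0$. Choose $k=n_j>n_{j-1}$ so large that $\nu(G\setminus E_k)<2^{-jp}$ and that the second inequality in (iii) holds; the latter is possible by (i) for the earlier steps. By Egorov's theorem there is $E\subset E_k$, with $\nu(G\setminus E)<2^{-jp}$, on which $|\lambda_n|\,\omega(s_ns_k^{-1}t)\to0$ uniformly as $n\to\infty$. Put $f_j=U_k^{-1}(h_jI_E)$. Then $U_kf_j=h_jI_E$, which gives the first inequality in (iii). By \eqref{norm},
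$$
\|U_nf_j\|\le\|h_j\|_p\,\sup_{t\in E}|\lambda_n/\lambda_k|\,\omega(s_ns_k^{-1}t),
$$
which gives (i) and (ii).

By (ii) with $i=0$, the series $f=\sum_jf_j$ converges in $\lpo$, and absolutely almost everywhere. By (ii), (iii) and Minkowski's inequality,
$$
\|U_{n_j}f-h_j\|\le2\cdot2^{-j}+\sum_{l>j}2^{-l}=3\cdot2^{-j}.
$$
Thus the functions $U_{n_j}f$ belong to $\lpo$ and are dense in it.
\end{proof}

If $T_{s_n}$ is bounded, then \eqref{first} for this $n$ follows from \eqref{first} for $n=0$. We obtain:

\begin{cor}\label{admissible}
Let $\omega$ be $S$-admissible. Then $\lpo$ has a $(\Gamma,S)$-dense vector if and only if there are $s_n\in S$, $\lambda_n\in\Gamma$ such that almost every $t$ satisfies $|\lambda_n|^{-1}\omega(s_n^{-1}t)\to0$ and lies in $s_kA$ for all large $k$, with $A$ given by \eqref{A}. In particular, \eqref{salas} is sufficient.
\end{cor}

\section{Reduction to the Salas condition}

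\begin{tm}\label{positive}
Let $G\in\bSigma$, and let $\omega$ be $S$-admissible. In each of the following cases, $\lpo$ has a $(\Gamma,S)$-dense vector if and only if \eqref{salas} holds:
\begin{enumerate}
\item $S$ is a subgroup of $G$;
\item the group generated by $S$ has a subgroup of finite index whose commutator subgroup is relatively compact in $G$;
\item $G$ has a compact open normal subgroup $N$ such that $G/N$ is a torsion group and is virtually an FC-group;
\item $G$ is discrete and virtually an FC-group, and $\omega$ is $G$-admissible.
\end{enumerate}
\end{tm}

\begin{proof}
Only necessity has to be shown. Let $s_n$, $\lambda_n$ be as in Theorem \ref{criterion}, and let $A$ be the set \eqref{A}. Then $\mu(F\setminus s_kA)\to0$ for every compact $F$.

In case (1), fix $k$ with $\mu(F_m\setminus s_kA)<1/m$. By \eqref{first} and the definition of $A$, inequality \eqref{salas-measure} holds for $s=s_ns_k^{-1}\in S$ and $\lambda=\lambda_n$ when $n$ is large.

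In the other cases we shall check, after passing to a subsequence, that there is a compact set $K$ with the following property:
\begin{itemize}
\item[$(*)$] for every $k$ there is $q\in G$ such that $T_q$ is bounded and $qs_ns_k^{-1}\in s_nK$ for infinitely many $n$.
\end{itemize}
This is enough. Indeed, fix $k$ with $\mu(K^{-1}F_m\setminus s_kA)<1/m$, and take $q$ from $(*)$. For infinitely many $n$ we have $s_n=qs_ns_k^{-1}c_n^{-1}$ with $c_n\in K$. So $\omega(s_nt)\le C\omega(s_ns_k^{-1}c_n^{-1}t)$ almost everywhere, with $C$ independent of $n$. By left invariance of $\mu$,
$$
\mu\Big\{t\in F_m:|\lambda_n|\,\omega(s_nt)\ge\frac1{2m}\Big\}\le\mu\Big\{u\in K^{-1}F_m:C|\lambda_n|\,\omega(s_ns_k^{-1}u)\ge\frac1{2m}\Big\}.
$$
The upper limit of the right side is at most $\mu(K^{-1}F_m\setminus s_kA)<1/m$. Since also $|\lambda_n|^{-1}\omega(s_n^{-1}t)\to0$ almost everywhere, \eqref{salas-measure} follows.

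\emph{Case} (2). Shrinking the given subgroup, we get a normal subgroup $H$ of finite index $r$ in the group generated by $S$, with $N=\overline{[H,H]}$ compact. We may assume that all $s_n$, $n\ge1$, lie in one coset of $H$. Then $q=s_ks_1^{r-1}$ and $s_ns_k^{-1}$ belong to $H$, and $T_q$ is bounded. Hence
$$
qs_ns_k^{-1}\in s_ns_k^{-1}qN=s_ns_1^{r-1}N,
$$
and $(*)$ holds with $K=s_1^{r-1}N$.

\emph{Cases} (3) \emph{and} (4). In case (4) put $N=\{e\}$. Denote images in $G/N$ by a bar. Let $P$ be the monoid of those $q$ for which $T_q$ is bounded. In both cases $\bar P$ is a group, because a submonoid of a torsion group is a subgroup. We may assume that all $\bar s_n$, $n\ge1$, lie in one coset of $B(G/N)$, which has finite index. For fixed $k$, the elements $\bar s_n(\bar s_1^{-1}\bar s_k)\bar s_n^{-1}$ belong to $\bar P$ and take finitely many values. So there is $q\in P$ such that they equal $\bar q$ for infinitely many $n$. For these $n$ we get $qs_ns_k^{-1}\in s_ns_1^{-1}N$, which is $(*)$ with $K=s_1^{-1}N$.
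\end{proof}

For a countable set $S_0\subset G$ and a weight $\omega$, let $\mathcal D(S_0,\omega)\subset\{0,1\}^{S_0}$ be the family of those $S\subset S_0$ for which $\lpo$ has an $S$-dense vector. By Theorem \ref{criterion}, it does not depend on $p$.

\begin{tm}\label{dichotomy}
Let $G\in\bSigma$ be a Lie group, possibly discrete, or a compactly generated group. The following are equivalent:
\begin{enumerate}
\item for all $S$, $\Gamma$, $p$ and all $S$-admissible $\omega$, a $(\Gamma,S)$-dense vector exists in $\lpo$ if and only if \eqref{salas} holds;
\item $\mathcal D(S_0,\omega)$ is Borel for every countable $S_0$ and every $S_0$-admissible $\omega$;
\item either {\rm(a)} some subgroup of finite index in $G$ has a relatively compact commutator subgroup, or {\rm(b)} $G$ has a compact open normal subgroup $N$ such that $G/N$ is a torsion group and is virtually an FC-group.
\end{enumerate}
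If these conditions fail, there are a countable $S_0$ and a bounded $S_0$-admissible weight $\omega$ such that $S_0\in\mathcal D(S_0,\omega)$, condition \eqref{salas} fails for $S_0$ and $\Gamma=\{1\}$, and $\mathcal D(S_0,\omega)$ is complete analytic.
\end{tm}

The implication (3)$\Rightarrow$(1) is contained in Theorem \ref{positive}. Also (1)$\Rightarrow$(2), since \eqref{salas-measure} defines a $G_\delta$ family of sets $S$. It remains to construct $S_0$ and $\omega$ when (3) fails. This is done in Section \ref{sec-counter}, which also completes the proof of the next theorem.

\begin{tm}\label{all-bounded}
Let $G$ be a countably infinite discrete group. Condition \eqref{salas} characterizes the existence of $(\Gamma,S)$-dense vectors for all $S$, $\Gamma$ and all $G$-admissible weights if and only if $G$ is virtually an FC-group. Otherwise the last assertion of Theorem \ref{dichotomy} holds with a $G$-admissible weight.
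\end{tm}

\section{Counter-examples and examples}\label{sec-counter}

All the counter-examples come from sequences which violate $(*)$ in a strong way.

\begin{df}
Let $P$ be a countable submonoid of $G$. A sequence $(s_n)\subset P$ is \emph{wild in $P$} if
\begin{itemize}
\item[(W1)] $s_n^{-1}qs_n^{-1}\to\infty$ for every $q\in P$;
\item[(W2)] for every compact $K$ there is $k_0(K)$ such that, whenever $k\ge k_0(K)$ and $q\in P\cup P^{-1}$, we have $s_n^{-1}qs_n\notin Ks_k$ for all sufficiently large $n$.
\end{itemize}
If $P$ is not specified, it is the monoid generated by the sequence.
\end{df}

Taking $q=e$ in (W1) shows that $s_n\to\infty$. The weight below is made small on left translates of the sets $s_ns_k^{-1}F_k$, as in the free group example of \cite{AK}. Here this is done only for the pairs $k,n$ which are comparable in a tree.

\begin{prop}\label{weight}
If $G\in\bSigma$ has a sequence which is wild in $P$, then the last assertion of Theorem \ref{dichotomy} holds with $S_0\subset P$ and a $P$-admissible weight $\omega\le1$.
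\end{prop}

\begin{proof}
Enumerate the finite sequences of natural numbers as $\tau_1,\tau_2,\dots$, each one after its proper initial segments. Write $k\prec n$ if $\tau_k$ is a proper initial segment of $\tau_n$, and agree that $0\not\prec n$. Enumerate $P=\{g_1,g_2,\dots\}$ and set
$$
\ell(q)=\min\{i_1+\dots+i_r:\ q=g_{i_1}\cdots g_{i_r}\},\qquad\ell(e)=0.
$$
Then $\ell$ is subadditive, and the sets $P_n=\{q:\ell(q)\le n\}$ are finite.

We select a subsequence of the wild sequence and denote it again by $(s_n)$. With $s_0=e$, put
$$
K_n=\bigcup_{0\le j<n}s_j^{-1}F_nF_n,\quad
D_n=s_n^{-1}F_n\cup\bigcup_{k\prec n}s_ns_k^{-1}F_k,\quad
Y_n=\bigcup_{0\le l<n,\ l\not\prec n}s_ns_l^{-1}F_1.
$$
The set $K_n$ is known before $s_n$ is chosen. We take $s_n$ beyond position $k_0(K_n)$ in the original sequence, and so far out that
\begin{itemize}
\item[(i)] $P_nD_n\cup Y_n$ does not meet $P_mD_m\cup Y_m$ for $1\le m<n$;
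\item[(ii)] $s_n^{-1}P_ns_n^{-1}\cap K_n=\emptyset$;
\item[(iii)] $s_n^{-1}(P_n\cup P_n^{-1})s_n\cap K_ks_k=\emptyset$ for $1\le k<n$.
\end{itemize}
Here (i) is possible because the sequence tends to infinity, (ii) by (W1), and (iii) by (W2) and the earlier choices.

We claim that $P_nD_n\cap Y_n=\emptyset$. Let $q\in P_n$, $v\in F_1$, $0\le l<n$ and $l\not\prec n$. An equality $qs_n^{-1}x=s_ns_l^{-1}v$ with $x\in F_n$ would give $s_n^{-1}qs_n^{-1}=s_l^{-1}vx^{-1}\in K_n$, contrary to (ii). An equality $qs_ns_k^{-1}x=s_ns_l^{-1}v$ with $k\prec n$ and $x\in F_k$ would give
$$
s_n^{-1}qs_n=s_l^{-1}vx^{-1}s_k,\qquad k\ne l.
$$
If $l<k$, this element lies in $K_ks_k$. If $l>k$, its inverse lies in $K_ls_l$. Both contradict (iii).

Now define
$$
\omega(t)=\min\big(\{1\}\cup\{2^{\ell(q)-n}:\ n\ge1,\ q\in P,\ t\in qD_n\}\big).
$$
Only $q\in P_n$ can give a value below $1$, and the compact sets $P_nD_n$ are pairwise disjoint. So $\omega$ is a positive Borel function. By subadditivity, $\omega(gt)\le2^{\ell(g)}\omega(t)$ for $g\in P$, so $\omega$ is $P$-admissible. By (i) and the claim,
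$$
\omega\le2^{-n}\ \text{ on }D_n,\qquad\omega=1\ \text{ on }Y_n.
$$
Let $S_0=\{s_n:n\ge1\}$. As $s_nF_1\subset Y_n$, the $s_n$ are distinct, and \eqref{salas} fails for $S_0$ and $\Gamma=\{1\}$.

Finally, we show that $\{s_n:n\in J\}\in\mathcal D(S_0,\omega)$ if and only if $J$ contains an infinite chain $n_1\prec n_2\prec\cdots$. Given such a chain, we have $\omega(s_{n_j}^{-1}t)\le2^{-n_j}$ and $\omega(s_{n_j}s_{n_i}^{-1}t)\le2^{-n_j}$ for $t\in F_{n_i}$ and $j>i$. So Corollary \ref{admissible} applies to $(s_{n_j})$.

Conversely, let $(s_{n_j})$, $n_j\in J$, satisfy \eqref{first} and \eqref{second} with all scalars equal to $1$. By \eqref{first} no term is repeated infinitely often, so we may assume that $n_j$ increases. Take $t\in F_1$ at which \eqref{second} holds. For each large $i$ we have $\omega(s_{n_j}s_{n_i}^{-1}t)<1$ for all large $j$. For such $j>i$ the point $s_{n_j}s_{n_i}^{-1}t$ is not in $Y_{n_j}$, and therefore $n_i\prec n_j$. An infinite chain can now be extracted.

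It follows that $\mathcal D(S_0,\omega)$ is analytic and contains $S_0$. The continuous map $\mathcal T\mapsto\{s_n:\tau_n\in\mathcal T\}$ reduces to it the set of trees on $\N$ having an infinite branch, which is complete analytic \cite[Theorem 27.1]{Kechris}.
\end{proof}

We now produce wild sequences, according to the size of $G/B$.

\begin{prop}\label{noncompact}
If $G/\cB$ is not compact, then $G$ has a sequence which is wild in a countable subgroup $P$. This subgroup may be required to contain any given countable set $\{g_1,g_2,\dots\}$.
\end{prop}

\begin{proof}
Suppose that $s_k\notin F_k\cB$ is chosen for $1\le k<n$. Then the compact set $L=\bigcup_{1\le k<n}F_ks_k$ does not meet $B$. Let $Q_n$ consist of the products of at most $n$ factors taken from $g_1,\dots,g_n,s_1,\dots,s_{n-1}$ and their inverses. Take $a_0,\dots,a_r$ from Lemma \ref{differences} with $r=|Q_n|$. Apply Lemma \ref{minimal} to
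$$
E_0=\{a_i^{-1}a_j:i\ne j\},\qquad E=E_0\cup\bigcup_ia_i^{-1}Q_na_i.
$$
For large $m$, each of the elements $s=a_it_m$ satisfies $s\notin F_n\cB$ and $s^{-1}Q_ns\cap L=\emptyset$. By Lemma \ref{pigeon}, one of them also satisfies $s^{-1}Q_ns^{-1}\cap F_n=\emptyset$; we call it $s_n$.

The sets $Q_n$ increase to a group $P$, and (W1) is clear. Condition (W2) holds with any $k_0$ such that $K\subset F_{k_0}$.
\end{proof}

\begin{prop}\label{compact}
If $B$ is closed and $G/B$ is a compact group with an element $cB$ of infinite order, then $G$ has a wild sequence.
\end{prop}

\begin{proof}
We choose the $s_n$ in the semigroup $M=\bigcup_{i\ge1}c^iB$, which does not meet $B$. Let $Q_n$ consist of the non-empty products of at most $n$ factors from $s_1,\dots,s_{n-1}$, and of the inverses of these products. Put $r=|Q_n|+1$ and $a_i=c^{i+1}$ for $0\le i\le r$. The finite set
$$
E=\{a_i^{-1}a_j:i\ne j\}\cup\bigcup_ia_i^{-1}Q_na_i
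$$
does not meet $B$. Neither do the closures of the conjugacy classes of its elements, since conjugacy classes in $G/B$ are compact. By Lemma \ref{minimal}, some sequence $(t_m)$ disperses $E$. Write $t_m=b_mk_m$ with $b_m\in B$ and $k_m$ in a fixed compact set. Then $(b_m)$ also disperses $E$. By Lemma \ref{pigeon}, some $s_n=a_ib_m\in M$ satisfies
$$
s_n^{-1}Q_ns_n\cap F_n=\emptyset,\qquad s_n^{-1}(Q_n\cup\{e\})s_n^{-1}\cap F_n=\emptyset.
$$
The second relation gives (W1). The first gives (W2) for $q\ne e$. For $q=e$, (W2) holds because $s_k\to\infty$.
\end{proof}

\begin{lm}\label{FC}
Let $\Lambda$ be a countable discrete FC-group with an element $z$ of infinite order. If no subgroup of finite index in $\Lambda$ has a finite commutator subgroup, then $\Lambda$ has a wild sequence.
\end{lm}

\begin{proof}
By (F3) there is a homomorphism $\chi:\Lambda\to\Q$ with $\chi(z)=1$, and every subgroup of finite index has infinitely many commutators. Centralizers of finite sets have finite index. So we can choose $x_n,y_n$ inductively, commuting with $z$ and with $x_j,y_j$ for $j<n$, so that the elements $c_n=x_n^{-1}y_n^{-1}x_ny_n$ are distinct. Put
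$$
s_n=z^{m_n}y_1\cdots y_{n-1}x_n,
$$
with integers $m_n$ such that $\chi(s_1)\ge1$ and $\chi(s_{n+1})\ge2\chi(s_n)$. Then (W1) holds, since $\chi(s_n^{-1}qs_n^{-1})\to-\infty$. For $n>k$ we have
$$
s_n^{-1}s_ks_n=y_k^{-1}s_ky_k=s_kc_k=:\sigma_k.
$$

Let $K$ be finite, let $R=\max_K|\chi|$, and let $\chi(s_k)>R$. Suppose that $s_n^{-1}qs_n\in Ks_k$ for some $q\in P\cup P^{-1}$ and infinitely many $n$. Then $0<\chi(q)<2\chi(s_k)$. Hence $q$ is a product of $s_1,\dots,s_k$, without inverses, in which $s_k$ occurs at most once. So for some $g\in K$ the element $w=gs_k$ is the same product of $\sigma_1,\dots,\sigma_k$.

If $\sigma_k$ does not occur, then $w$ commutes with $y_k$, and
$$
c_k=s_k^{-1}y_k^{-1}s_ky_k=w^{-1}(g\,y_k^{-1}g^{-1}y_k)w.
$$
If $\sigma_k$ occurs, then $gs_k=us_kc_kv$, where $u,v$ are products of the $\sigma_j$ with $\chi(u)+\chi(v)\le R$. There are only finitely many such products, and
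$$
c_k=s_k^{-1}(u^{-1}g)s_k\,v^{-1}.
$$
Since conjugacy classes are finite, in both cases $c_k$ lies in a finite set which does not depend on $k$. This can happen for finitely many $k$ only, which proves (W2).
\end{proof}

\begin{prop}\label{finite}
If $B$ has finite index and $G$ satisfies neither {\rm(a)} nor {\rm(b)} of Theorem \ref{dichotomy}, then $G$ has a wild sequence.
\end{prop}

\begin{proof}
The subgroup $B$ is the union of the closed sets $\bigcap_t tF_nt^{-1}$, so it is open by Baire's theorem. By (F2), $B/N\cong\R^d\times D$ with $N$ compact and $D$ a countable FC-group. Consider the discrete subgroup $\Lambda=\Z^d\times D$.

If a subgroup of finite index in $\Lambda$ had a finite commutator subgroup, the same would be true of $D$, and (a) would hold. If $\Lambda$ were a torsion group, then $d=0$ and $N$ would be open. The product $N_1$ of the finitely many conjugates of $N$ would then be compact, open and normal in $G$, with $B/N_1$ a quotient of $D$. So (b) would hold.

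Thus Lemma \ref{FC} gives a wild sequence in $\Lambda$. Lift its terms to $B$ in any way. For every compact $K\subset G$, the image of $K\cap B$ in $B/N$ meets $\Lambda$ in a finite set. Hence the lifted sequence is wild in $G$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{dichotomy}]
Suppose that (3) fails. By Proposition \ref{weight}, it suffices to find a wild sequence. The subgroup $B$ is closed by (F1). Propositions \ref{noncompact} and \ref{finite} apply if $G/B$ is non-compact or finite, so let it be compact and infinite. We show that it is a Lie group. It then contains a circle, and Proposition \ref{compact} applies.

This is clear if $G$ is a Lie group. If $G$ is compactly generated, so is its closed cocompact subgroup $B$. By (F2), $B/W\cong\R^d\times\Z^m$ for a compact subgroup $W$ which is normal in $G$. Automorphisms of $\R^d\times\Z^m$ extend uniquely to linear maps of $\R^{d+m}$. Hence conjugation defines a continuous homomorphism $\rho:G\to GL_{d+m}(\R)$, which is trivial on $B$. If $\rho(g)=1$, then $b^{-1}gb\in gW$ for all $b\in B$, and so $g\in B$ by cocompactness. Thus the compact group $G/B$ embeds in $GL_{d+m}(\R)$.
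\end{proof}

\begin{proof}[Proof of Theorem \ref{all-bounded}]
If $G$ is virtually an FC-group, use Theorem \ref{positive}(4). If not, $G/B$ is infinite and discrete, and we apply Propositions \ref{noncompact} and \ref{weight} with $P=G$.
\end{proof}

\begin{ex}
A non-compact compactly generated group cannot satisfy (b), by (F3). A finitely generated group with finite commutator subgroup has a centre of finite index. Hence an infinite finitely generated group satisfies the conditions of Theorem \ref{dichotomy} if and only if it is virtually abelian. So the Salas criterion is valid on all crystallographic groups. On the discrete Heisenberg group no Borel criterion exists, even if all left translations are bounded.
\end{ex}

\begin{ex}
A connected group in $\bSigma$ satisfies these conditions if and only if its commutator subgroup is relatively compact. Thus they hold for $\R\times SO(3)$, and fail for the $ax+b$ group, for $SL_2(\R)$ and for the motion group $\R^2\rtimes SO(2)$.
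\end{ex}

\begin{ex}
Let $L$ be the direct sum of countably many copies of the symmetric group on three letters. Then $L$ satisfies (b) and $\Z$ satisfies (a), but $\Z\times L$ satisfies neither. On $\Z\times L$ the Salas criterion is valid for all $G$-admissible weights, by Theorem \ref{all-bounded}, but not for all $S$-admissible ones.
\end{ex}

\begin{rem}\label{left-open}
In Theorem \ref{dichotomy}, the implications (3)$\Rightarrow$(1)$\Rightarrow$(2) hold for every $G\in\bSigma$. By Propositions \ref{noncompact} and \ref{finite}, the whole theorem also holds whenever $G/\cB$ is non-compact or $B$ has finite index. We have not proved (2)$\Rightarrow$(3) for groups which are neither Lie nor compactly generated and in which $B$ has infinite index and cocompact closure. Theorem \ref{criterion} applies to these groups as to all others.
\end{rem}

\end{document}
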